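\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}\hypersetup{colorlinks,citecolor=blue,linktocpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\oM}{\overline{\mathrm M}}
\newcommand{\oAc}{\overline{\mathrm A}{}^{\,\mathrm{cent}}}
\newcommand{\eps}{\varepsilon}

\title[Extended Torelli map and $E_8$]%
{Extended Torelli map to the Igusa blowup\\ and flows in the root system $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The Torelli map extends to a regular map from the moduli space of
  stable curves of genus $g$ to the normalized Igusa blowup if
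  $g\le8$. This was proved by Alexeev, Livingston, Tenini et al., using
  the forbidden subgraphs for the projective plane and a computer
  search over 2394 graphs. We give a short proof which needs neither:
  by induction on the genus, the first cohomology of any graph of genus
  at most 8 embeds in the lattice $E_8$ so that the nonzero coedges
  become roots.
\end{abstract}

\maketitle

\section{Introduction}

Taking jacobians defines a rational map $\oM_g\dashrightarrow\oAc_g$
from the Deligne--Mumford space of stable curves to the normalization
of Igusa's blowup \cite{Igusa} of the Satake compactification. For
which $g$ is this map regular?

Namikawa \cite{Namikawa} expected regularity in every genus, and
established it near the curves whose dual graph is planar. Alexeev and
Brunyate \cite{AB} found that it fails for $g\ge9$, after translating
the question into one about graphs.

Our graphs are finite and connected, with loops and multiple edges
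allowed. The \emph{genus} of a graph $\Gamma$ is the rank of
$H_1(\Gamma,\bZ)$. An oriented edge $e$ has a \emph{coedge}
$e^*\in H^1(\Gamma,\bZ)$, the functional that reads off the coefficient
of $e$ in a cycle. The coedges generate $H^1(\Gamma,\bZ)$, and $e^*=0$
exactly when $e$ is a bridge. A \emph{$\bZ$-emm} (integral
edge-minimizing metric) is a positive definite quadratic form
$q\colon H^1(\Gamma,\bZ)\to\bZ$ equal to 1 on all nonzero coedges. The
relevant results of \cite[Sec.~2--4]{AB} are these.

\medskip\noindent
(1) The map $\oM_g\dashrightarrow\oAc_g$ is regular near a stable curve
$\iff$ the dual graph of the curve has a $\bZ$-emm.

\medskip\noindent
(2) A graph is \emph{cohomology-irreducible} if its edges cannot be
split into two nonempty sets whose coedges generate complementary
direct summands of $H^1(\Gamma,\bZ)$. In genus $\ge2$ such a graph is
loopless and 2-connected. An arbitrary graph decomposes into
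cohomology-irreducible components, and it has a $\bZ$-emm $\iff$ each
component has one.

\medskip\noindent
(3) For a $\bZ$-emm $q$ of a cohomology-irreducible graph of genus $g$,
the lattice $(H^1(\Gamma,\bZ),2q)$ is $A_g$, $D_g$ or $E_g$; this is
the \emph{type} of $q$. One of the first two types occurs $\iff$
$\Gamma$ is \emph{projectively planar}, that is, embeds in $\RP$.

\medskip
This leaves the genera in which a lattice $E_g$ exists. They are
covered by the main theorem of \cite{ALT} (for $g=6$ see also
\cite{AB}).

\begin{theorem}\label{thm:main}
  If a cohomology-irreducible graph of genus $g\in\{6,7,8\}$ is not
  projectively planar, then it has a $\bZ$-emm of type $E_g$.
\end{theorem}

The proof in \cite{ALT}, the only earlier one that we know, starts from
the classification of the minimal trivalent graphs that do not embed in
$\RP$ \cite{GH,Milgram}. It then finds a form separately for each of
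15 graphs in genus 6 and 7 and, by computer, for each of 2394 graphs in
genus~8. We instead drop both hypotheses on the graph and work inside
one fixed lattice. The resulting statement can be proved by induction.

\begin{theorem}\label{thm:E8}
  For every graph $\Gamma$ of genus $g\le8$ there is an injective
  homomorphism $H^1(\Gamma,\bZ)\to E_8$ which sends each nonzero coedge
  to a root.
\end{theorem}

Pulling back the form of $E_8$ gives a $\bZ$-emm. So (1)--(3) yield the
geometric conclusions of \cite{ALT}.

\begin{corollary}
  For $g\le8$ the map $\oM_g\dashrightarrow\oAc_g$ is regular. For
  arbitrary $g$, it is regular near a stable curve $\iff$ all
  cohomology-irreducible components of genus $\ge9$ of the dual graph
  are projectively planar.
\end{corollary}

The proof of Theorem~\ref{thm:E8} looks at a shortest cycle $C$ of a
trivalent graph. If $C$ has at most four edges, we delete one of them
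and restore it using a new root. If $C$ is longer, the rest of the
graph is a subdivided circle, theta graph or $K_4$, and one formula
gives the embedding.

Several ingredients are borrowed. The passage to trivalent graphs and
the correspondence between double covers by cycles and forms of types
$A$ and $D$ come from \cite{AB}, which builds on \cite{Namikawa}. Flows
with values in a prescribed symmetric set, and the elimination of short
cycles by induction, are standard in the theory of nowhere-zero flows;
see \cite{Jaeger,HS}. Trivalent graphs of small genus are studied
through girth and surface embeddings, for other purposes, in
\cite{KWW,Kramer}. What we add is the induction inside $E_8$ and the
shift of a double cover by $\frac12C$ in formula~\eqref{eq:flow}.

In Section~\ref{sec:reduction} we deduce Theorem~\ref{thm:main} from
Theorem~\ref{thm:E8}, and reduce the latter to trivalent graphs of
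girth at most 6. Section~\ref{sec:short} treats girth at most 4, and
Section~\ref{sec:long} treats girth 5 and 6.

\section{Reduction to trivalent graphs}
\label{sec:reduction}

\subsection{Root flows}

Let $\eps_1,\dots,\eps_8$ be the standard orthonormal basis of $\bR^8$.
We use the usual model \cite[Ch.~4]{CS} of the even lattice $E_8$: it
consists of the vectors in $\bZ^8\cup(\bZ+\frac12)^8$ with even
coordinate sum. Its roots, the vectors with $(x,x)=2$, form the set
\[
  \Phi=\{\pm\eps_i\pm\eps_j : i\ne j\}\ \cup\
  \{\tfrac12(\pm1,\dots,\pm1)\text{ with an even number of minus signs}\}.
\]
For $u,x\in\Phi$ we have $u-x\in\Phi\iff(u,x)=1$.

A homomorphism $\varphi\colon H^1(\Gamma,\bZ)\to\bR^8$ is the same as a
\emph{flow}: an assignment of vectors $\varphi(e)=\varphi(e^*)$ to the
oriented edges such that inflow equals outflow at each vertex. The
eight coordinates of a flow are elements of $H_1(\Gamma,\bR)$. The
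values and the coordinates of $\varphi$ span spaces of the same
dimension, the \emph{rank} of $\varphi$.

\begin{definition}
  A \emph{root flow} on a graph of genus $g$ is a flow of rank $g$ with
  all values in $\Phi\cup\{0\}$.
\end{definition}

A root flow is injective on $H^1(\Gamma,\bZ)$, so it vanishes only on
bridges. Thus Theorem~\ref{thm:E8} says that every graph of genus
$\le8$ has a root flow.

\subsection{Theorem~\ref{thm:E8} implies Theorem~\ref{thm:main}}

Let $\Gamma$ be as in Theorem~\ref{thm:main}, and let $\varphi$ be a
root flow on it. Then $q(v)=\frac12(\varphi(v),\varphi(v))$ is a
$\bZ$-emm, and it has type $E_g$ by~(3). For completeness we recall
from \cite[Sec.~4]{AB} the proof of the part of (3) used here.

The lattice $(H^1(\Gamma,\bZ),2q)$ is generated by roots. It is
therefore an orthogonal sum of lattices of types $A$, $D$, $E$, and
each coedge lies in one summand. By irreducibility there is just one
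summand. Suppose that it is $A_g\subset\bZ^{g+1}$ or
$D_g\subset\bZ^g$. The coordinates are then cycles with coefficients
$0,\pm1$; they span $H_1(\Gamma,\bR)$, and each edge occurs in exactly
two of them. Split each into edge-disjoint simple cycles, and attach a
disk along each of these. The resulting complex $Y$ has
$H_1(Y,\bR)=0$, and the link of each vertex $v$ is a disjoint union of
circles. Since $\Gamma$ is loopless and 2-connected, $Y\setminus\{v\}$
is connected, so by Mayer--Vietoris the link is connected too. Hence
$Y$ is a closed surface with $H_1(Y,\bR)=0$, that is, $S^2$ or $\RP$.
In either case $\Gamma$ is projectively planar, a contradiction.

\subsection{The induction}

We prove Theorem~\ref{thm:E8} by induction on $g$. For $g=0$ take the
zero flow, and for $g=1$ send a root around the unique simple cycle.

Let $2\le g\le8$. Pruning a leaf or suppressing a vertex of valence 2
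changes neither $H^1(\Gamma,\bZ)$ nor the set of nonzero coedges up to
sign. Splitting a vertex of valence $\ge4$ into two vertices of valence
$\ge3$, joined by a new edge, preserves $H^1(\Gamma,\bZ)$ and all the
old coedges. So we may assume that $\Gamma$ is trivalent. It then has
\[
  n=2g-2\le14
\]
vertices. Let $k$ be the \emph{girth} of $\Gamma$, the least length of
a simple cycle. If $k\ge7$, there would be $1+3+6+12>14$ vertices
within distance 3 of a given one. Hence $k\le6$.

For the rest of the paper, $C$ is an oriented simple cycle of length
$k$, with consecutive edges $e_0,\dots,e_{k-1}$ oriented along $C$. We
write $H$ for the graph, a priori disconnected, obtained by deleting
the vertices of $C$ and all edges incident to them. If $k\ge4$, then
$\Gamma$ is simple and $C$ has no chord. In that case each vertex of
$C$ is joined to $H$ by exactly one edge, called a \emph{leg}.

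\section{Girth at most 4}
\label{sec:short}

\subsection{Two lemmas}

We use the following standard fact: \emph{for $m\le3$, any two
isometric embeddings of $A_m$ in $E_8$ differ by an automorphism of
$E_8$.} Indeed, the subsystems of type $A_m$ in $\Phi$ form one orbit
of the Weyl group (\cite[Table~11]{Dynkin}; see also
\cite[Sec.~3]{Oshima}). The automorphisms of $A_m$ are generated by
$-1$ and the reflections in roots, and these extend to $E_8$.

\begin{lemma}\label{lem:root}
  Let $U$ be a proper linear subspace of $\bR^8$, and let
  $S\subset U\cap\Phi$. Assume that either
  \begin{enumerate}
  \item[(a)] $|S|\le3$, and $(u,u')=1$ for all distinct $u,u'\in S$; or
  \item[(b)] $S=\{u_1,u_2,u_3\}$, with $(u_1,u_2)=(u_2,u_3)=1$ and
    $(u_1,u_3)=0$.
  \end{enumerate}
  Then there is a root $x\notin U$ such that $(u,x)=1$ for all $u\in S$.
\end{lemma}

\begin{proof}
  In the two cases, put respectively
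  \[
  \begin{array}{lll}
    \text{(a)} & T=\{\eps_1+\eps_2,\ \eps_1+\eps_3,\ \eps_2+\eps_3\}, &
    X=\Phi\cap\{\tfrac12(1,1,1,\pm1,\dots,\pm1)\};\\[3pt]
    \text{(b)} & T=\{\eps_1+\eps_2,\ \eps_1+\eps_3,\ \eps_1-\eps_2\}, &
    X=\{\eps_1\pm\eps_j : 4\le j\le8\}.
  \end{array}
  \]
  The set $S$ is a basis of a lattice $A_m$, $m=|S|$, and has the same
  Gram matrix as a subset of $T$. After an automorphism of $E_8$ we may
  therefore assume that $S\subset T$, with $S=T$ in case (b).

  The set $T$ spans $\langle\eps_1,\eps_2,\eps_3\rangle$, and the
  differences of elements of $X$ span
  $\langle\eps_4,\dots,\eps_8\rangle$. So some $x\in T\cup X$ lies
  outside $U$. It does not belong to $S$, and every element of
  $(T\setminus S)\cup X$ has product 1 with every element of $S$.
\end{proof}

\begin{lemma}\label{lem:square}
  If $k=4$, then $H$ is connected.
\end{lemma}

\begin{proof}
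  Suppose not. Each component of $H$ meets at least one of the four
  legs. Consider a component with $s$ vertices which meets $l$ legs;
  then $l\le3$. It has $(3s-l)/2$ edges and no triangle. By Mantel's
  theorem, a triangle-free simple graph on $s$ vertices has at most
  $s^2/4$ edges, so
  \[
    s(6-s)\le 2l.
  \]
  Also $s\ne1$, because a vertex with three neighbors on $C$ lies on a
  triangle. Hence $s\ge5$, and $s\ge6$ if $l\le2$. Some component has
  $l\le2$, so $H$ has at least 11 vertices. But it has $n-4\le10$.
\end{proof}

\subsection{Construction of the flow}

Let $k\le4$. The graph $\Gamma-e_0$ has genus $g-1$, so by induction it
has a root flow $\psi$. The values of $\psi$ span a subspace $U$ of
dimension $g-1\le7$. Regard $\psi$ as a flow on $\Gamma$ with
$\psi(e_0)=0$, and put
\[
  u_i=\psi(e_i),\qquad S=\{u_1,\dots,u_{k-1}\}\setminus\{0\}.
\]
Up to sign, $u_i-u_{i+1}$ is the value of $\psi$ on the third edge at
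the vertex between $e_i$ and $e_{i+1}$. So it is a root or zero. For
$k\le3$ this shows that $S$ satisfies condition (a) of
Lemma~\ref{lem:root}.

Let $k=4$. By Lemma~\ref{lem:square}, $\Gamma$ has a spanning tree
containing no edge of $C$. Hence the coedges $e_1^*,e_2^*,e_3^*$ are
linearly independent in $H^1(\Gamma-e_0,\bZ)$, and so are their images
$u_1,u_2,u_3$. It follows that $(u_1,u_2)=(u_2,u_3)=1$ and
$(u_1,u_3)\in\{-1,0,1\}$. The value $-1$ is impossible, since it would
make $u_1-u_2+u_3$ a vector of length zero. Thus $S$ satisfies (a) or
(b).

Take $x$ as in Lemma~\ref{lem:root}, and send $-x$ around $C$:
\[
  \varphi(e_i)=u_i-x\quad(0\le i<k),\qquad
  \varphi(e)=\psi(e)\quad\text{for }e\notin C.
\]
Each $u_i-x$ is a root, since $u_i=0$ or $(u_i,x)=1$. As
$\varphi(e_0)=-x$, the values of $\varphi$ span $U\oplus\bR x$, which
has dimension $g$. So $\varphi$ is a root flow on $\Gamma$.

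\section{Girth 5 and 6}
\label{sec:long}

\subsection{The graph $H$}

Let $k=5$ or $6$. A vertex of $H$ with two neighbors on $C$ would lie
on a cycle of length at most $2+k/2<k$. So the legs end at $k$ distinct
vertices of $H$, which we call \emph{marked}. These have valence 2 in
$H$. The other $n-2k\in\{0,2,4\}$ vertices of $H$ have valence 3.

\begin{lemma}\label{lem:shape}
  The graph $H$ is a simple cycle, or a subdivision of the theta graph
  (two vertices joined by three edges), or a subdivision of $K_4$. In
  the last case $k=5$.
\end{lemma}

\begin{proof}
  Since $H$ has $n-k\le9$ vertices and girth at least 5, it contains no
  two vertex-disjoint cycles. Every component contains a cycle, so $H$
  is connected. If $n=2k$, it is a simple cycle. Otherwise, suppressing
  the marked vertices gives a trivalent graph on 2 or 4 vertices, again
  without two disjoint cycles. In this graph, deleting the vertex of a
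  loop would leave at least as many edges as vertices, and hence a
  second cycle. On 4 vertices the same holds for the two ends of a
  double edge. So the graph is the theta graph or $K_4$. Finally,
  $n-2k=4$ forces $k=5$.
\end{proof}

\subsection{A double cover of $H$}

\begin{lemma}\label{lem:cover}
  There are an ordering $m_1,\dots,m_k$ of the marked vertices, simple
  paths $W_j$ in $H$ from $m_j$ to $m_{j+1}$ (indices modulo $k$), and
  simple cycles $Z_1,\dots,Z_r$ in $H$, with $k+r\le7$, such that
  \begin{enumerate}
  \item[(i)] each edge of $H$ lies in exactly two of
    $W_1,\dots,W_k,Z_1,\dots,Z_r$;
  \item[(ii)] the cycles $W=W_1+\dots+W_k$ and $Z_1,\dots,Z_r$ span
    $H_1(H,\bR)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $H$ is a simple cycle, take $r=1$ and $Z_1=H$, and let the $W_j$ be
  the arcs between consecutive marked vertices.

  In the other two cases we first choose three internally disjoint
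  paths $P,Q,R$ from a vertex $s$ to a vertex $t$, as in
  Figure~\ref{fig:H}. Together they will contain all the marked
  vertices, and each of $P,Q$ will contain at least one.

  \emph{The theta graph.} Any two of its three paths form a cycle of
  length at least 5, which contains a marked vertex. So two of the
  paths contain marked vertices. Call them $P$ and $Q$, and call the
  third one $R$. Take $r=1$ and $Z_1=P-Q$.

  \emph{The graph $K_4$.} There are five marked vertices and six edges,
  so some edge $ab$ is not subdivided. Let $s,t$ be the other two
  vertices of $K_4$, and let $P,Q,R$ be the subdivisions of the paths
  $sat$, $sbt$, $st$. If $P$ had no marked vertex, no edge at $a$ would
  be subdivided. Each of the three remaining edges forms a triangle
  with $a$, so it would carry at least two marked vertices. This makes
  six in all, which is too many. The same argument applies to $Q$. Take
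  $r=2$, and let $Z_1,Z_2$ be the subdivided triangles $sab$ and $tab$.

  In both cases, let $W$ be the closed walk $P\,R^{-1}Q\,R^{-1}$. Cut it
  once at each marked vertex, using either of the two visits if the
  vertex lies on $R$. This defines the ordering $m_j$ and the pieces
  $W_j$. One cut on $P$ and one on $Q$ already divide $W$ into two
  simple paths, so all the $W_j$ are simple.

  An edge of $P$ or $Q$ lies in one $W_j$ and one $Z_i$. An edge of $R$
  lies in two of the $W_j$ and in no $Z_i$. The edge $ab$, if present,
  lies only in $Z_1$ and $Z_2$. This proves (i). The $Z_i$ span the
  cycles which do not involve $R$, and $W=P+Q-2R$ does involve $R$. This
  proves (ii).
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[>=latex,scale=.9,
    v/.style={circle,fill=black,inner sep=1.5pt}]
  \node[v,label=left:$s$] (s) at (0,0) {};
  \node[v,label=right:$t$] (t) at (3,0) {};
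  \draw[->] (s) to[bend left=35] node[above]{$P$} (t);
  \draw[->] (s) to[bend right=35] node[below]{$Q$} (t);
  \draw[->] (s) .. controls (0,2.1) and (3,2.1) .. node[above]{$R$} (t);

  \node[v,label=left:$s$] (s2) at (6,0) {};
  \node[v,label=right:$t$] (t2) at (9,0) {};
  \node[v,label=above:$a$] (a) at (7.5,.7) {};
  \node[v,label=below:$b$] (b) at (7.5,-.7) {};
  \draw (s2) -- node[above]{$P$} (a);
  \draw[->] (a) -- (t2);
  \draw (s2) -- node[below]{$Q$} (b);
  \draw[->] (b) -- (t2);
  \draw (a) -- (b);
  \draw[->] (s2) .. controls (6,2.1) and (9,2.1) .. node[above]{$R$} (t2);
\end{tikzpicture}
\caption{The paths $P,Q,R$ in $H$. Marked vertices are not shown.}
\label{fig:H}
\end{figure}

\subsection{Construction of the flow}

Let $\ell_j$ be the leg ending at $m_j$, oriented from $C$ to $H$. For
$1\le j\le k$, let $c_j$ be the simple cycle of $\Gamma$ which follows
$\ell_j$, then $W_j$, then $\ell_{j+1}$ backwards, and closes up along
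$C$ \emph{in the direction of $C$}. Put $c_{k+i}=Z_i$ for
$1\le i\le r$, and $c_j=0$ for $k+r<j\le7$. Define a flow by its
coordinates:
\begin{equation}\label{eq:flow}
  \varphi=\bigl(c_1-\tfrac12C,\ \dots,\ c_7-\tfrac12C,\
  \pm\tfrac12C\bigr).
\end{equation}
The last sign will be chosen in a moment.

\emph{The values are roots.} Each edge outside $C$ lies in exactly two
of the $c_j$. For the edges of $H$ this is Lemma~\ref{lem:cover}(i),
and the leg $\ell_j$ lies in the cycles through $W_{j-1}$ and $W_j$. So
on these edges the value of $\varphi$ has the form $\pm\eps_i\pm\eps_j$.

On an edge of $C$, each $c_j$ has coefficient 0 or 1, so the value has
the form $\frac12(\pm1,\dots,\pm1)$. Choose the last sign in
\eqref{eq:flow} so that $\varphi(e_0)\in E_8$. The values on two
consecutive edges of $C$ differ, up to sign, by the value on a leg,
which is in $E_8$. Hence all the $\varphi(e_i)$ are in $E_8$, and they
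are roots.

\emph{The rank is $g$.} The span $V$ of the coordinates of $\varphi$
contains $C$ and all the $c_j$. The sum $c_1+\dots+c_k$ is $W$ plus a
multiple of $C$, because the legs cancel. By
Lemma~\ref{lem:cover}(ii), $V$ therefore contains $H_1(H,\bR)$, and so
it contains every cycle that avoids the legs. The coefficients of an
arbitrary cycle on $\ell_1,\dots,\ell_k$ add up to zero, since the legs
form a cut. The leg parts $\ell_j-\ell_{j+1}$ of $c_1,\dots,c_k$ span
all such combinations. Hence $V=H_1(\Gamma,\bR)$.

Thus $\varphi$ is a root flow. This completes the induction, and proves
Theorems~\ref{thm:E8} and~\ref{thm:main}. \qed

\begin{remark}
  After $C$ is contracted to a point, $c_1,\dots,c_{k+r}$ bound the
  faces of an embedding of $\Gamma/C$ in $S^2$ or $\RP$. So on
  $\Gamma/C$, formula \eqref{eq:flow} is the form of type $A$ or $D$
  from \cite{AB}. The half-integral roots of $E_8$ are what allows the
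  cycle $C$ to be put back.
\end{remark}

\end{document}
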